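\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tO}{\tilde{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mat}{\mathbf{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Shrink}{\textsc{Shrink}}

\title{\Large\bf Basic Path-Matchings without Inverse Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey (2006) characterized the existence of a basic path-matching by the non-singularity of a
matrix of indeterminates, and showed how to construct one in randomized time $\tO(n^\omega)$,
provided that the two matroids are represented over one field.
We give a short proof of both results.
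Harvey's algorithms and their later simplifications keep parts of an inverse matrix up to date
during a recursion. Ours keeps no inverse and needs no formula for updating one.
It rests on the observation that deleting edges among $k$ vertices changes only $k$ equations of a
linear system, so the other equations can be solved in advance.

The same six-line procedure finds a maximum matching in $\tO(n^\omega)$ time.
For matroids of rank $r$, it finds a maximum bipartite matroid matching in $\tO(n^2r^{\omega-2})$
time and a maximum common independent set in $\tO(nr^{\omega-1})$ time.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A basic path-matching joins a base of one matroid to a base of another by disjoint paths in a graph,
and pairs up the remaining non-terminal vertices along edges.
Cunningham and Geelen \cite{CG} introduced these objects in order to treat non-bipartite matching
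and matroid intersection together, and showed that they can be found in polynomial time.

The algebraic approach to such problems goes back to Tutte \cite{Tutte} and Lov\'asz \cite{Lovasz}.
A solution exists exactly when a certain determinant is a non-zero polynomial, and one random
evaluation tests this. The harder task is to \emph{construct} a solution at the cost of one
determinant, that is, in $O(n^\omega)$ operations, where $\omega$ is the exponent of matrix
multiplication. Mucha and Sankowski \cite{MS} achieved this for matchings, building on Rabin and
Vazirani \cite{RV}. Harvey \cite{H06} achieved it for basic path-matchings, and gave a further
algorithm that solves matroid intersection in $\tO(nr^{\omega-1})$ time.
These algorithms read off from an inverse matrix which edges may be chosen.
Every choice changes the inverse, and most of the work lies in scheduling the updates.

The journal version \cite{H09} concentrates on matching and matroid intersection, and its matching
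algorithm is much simpler. It deletes edges instead of choosing them, and repairs submatrices of the
inverse with the Sherman--Morrison--Woodbury formula.
Cheung, Lau and Leung \cite{CLL} carried this method over to linear matroid parity, which includes
matroid intersection. These two papers give the simplest earlier proofs of the special cases that we
know, and later work follows their method \cite{KW,OS}.

Recent progress has gone in other directions. For matching alone, algorithms running in
$n^{2+o(1)}$ time \cite{LLZ} and in almost-linear time \cite{OpenAI} have been announced.
For linear matroid intersection, Hamada \cite{Hamada} has simplified and accelerated the best
deterministic algorithm, which remains slower than the algebraic one.

\subsection{Our results}

We reprove the two main results of \cite{H06} under the original hypothesis, that the matroids are
given by matrices over one field. The field is arbitrary.
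The algebraic characterization \cite[Theorem~3]{H06} is our Corollary~\ref{cor:Z}, and the
$\tO(n^\omega)$ algorithm is our Theorem~\ref{thm:alg}.
The sharper bounds for matroid problems need no further algorithm; they follow by counting the
non-empty blocks of the adjacency matrix. For bipartite matroid matching this also removes the
second term from the bound $\tO(n^2r^{\omega-2}+r^{\omega+1})$ of \cite{H06}.

The algorithm goes through the edges and deletes each one whose removal leaves a certain matrix $W$
non-singular. Suppose that the next batch of edges lies within a vertex set $U$.
After row operations, at most $|U|$ of the equations $Wz=0$ involve these edges.
We solve the other equations and substitute. What remains is a problem of the same form and of order
at most $|U|$, which we pass to a recursive call. The call reports the edges that it deleted, and
the caller subtracts their terms from its own matrix.

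Compared with \cite{H06}, this dispenses with allowed edges, pending updates, the sequential update
lemma and the separate algorithms for matroid problems. The characterization is proved without
quoting Geelen's lemma on perfect path-matchings \cite{Geelen}.
Compared with \cite{H09,CLL}, it dispenses with the maintained inverse, the
Sherman--Morrison--Woodbury formula and the invariants that say which parts of the inverse are
current. For matroid intersection it also dispenses with the large sparse matrix of those papers
and the block formula for its inverse.

Several ingredients are borrowed. Deleting edges, and grouping them by pairs of vertex blocks, come
from \cite{H09}. Starting the recursion from blocks of size about $r$ comes from \cite{CLL}.
Our matrix $W$ combines the Tutte matrix with the triple product of Tomizawa and Iri \cite{TI}, and
we expand its determinant into paths and cycles in the standard way (cf.\ \cite{CG,Geelen}).
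Eliminating the part of a matrix that a subproblem does not touch is an old device for spanning
trees \cite{CDN,CMN}; the version closest to ours is that of Durfee et al.\
\cite[\S4.1.1]{DKPRS}. It has also been used to compress Tutte-type matrices \cite{Wahlstrom,BHK}.
The usual tool is the Schur complement, which needs a non-singular principal block, and the Tutte
matrix of the vertices outside $U$ may well be singular.
We eliminate whole rows instead, since these are always independent.
This step (Lemma~\ref{lem:shrink}) is elementary linear algebra.
Our contribution is the observation that it can replace all of the update machinery.

\subsection{Notation and Basic Facts}

We write $A[I,J]$ for the submatrix of $A$ with rows $I$ and columns $J$, and $*$ for the set of all
rows or all columns. The empty matrix has determinant $1$. We abbreviate $D\cup\{e\}$ to $D+e$.

A field operation takes unit time, and $\tO$ hides factors polynomial in $\log n$.
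We let $\omega\in(2,3]$ be any constant such that $k\times k$ matrices can be multiplied in
$O(k^\omega)$ time. (If $\omega=2$ is attainable, then Fact~\ref{fact:gauss} and the recurrence in
Lemma~\ref{lem:scan} each lose a logarithmic factor, and the $\tO$ bounds still hold.)

The \emph{Tutte matrix} $X$ of a simple graph on an ordered vertex set has $X_{i,j}=x_e$ and
$X_{j,i}=-x_e$ for each edge $e=\{i,j\}$ with $i<j$, and zeros elsewhere.
The $x_e$ are distinct indeterminates.
Besides the Cauchy--Binet formula, we use three classical facts.

\begin{fact}[Tutte \cite{Tutte}]
\label{fact:tutte}
Over any field, $\det X\neq0$ iff the graph has a perfect matching.
\end{fact}
\begin{proof}
The determinant is the square of the Pfaffian, which is the sum of the distinct monomials
$\pm\prod_{e\in M}x_e$ over all perfect matchings $M$.
\end{proof}

\begin{fact}[Schwartz \cite{Schwartz}, Zippel \cite{Zippel}]
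\label{fact:sz}
A non-zero polynomial of degree at most $d$ vanishes with probability at most $d/|\Omega|$ when its
variables are drawn independently and uniformly from a finite subset $\Omega$ of the field.
\end{fact}

\begin{fact}[Fast Gaussian elimination \cite{BH,IMH}]
\label{fact:gauss}
Let $A$ have at most $k$ rows and at most $k$ columns. In $O(k^\omega)$ time one can find a
non-singular submatrix of order $\rank A$, a basis of the null space of $A$, and a non-singular
matrix $P$ such that only the first $\rank A$ rows of $PA$ are non-zero.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Path-Matchings}

\subsection{Definitions}

An \emph{instance} $G$ consists of a simple graph $(V,E)$ on $n$ vertices, a partition of $V$ into
stable sets $T_1,T_2$ and a set $S$, and matroids $\mat_1$ on $T_1$ and $\mat_2$ on $T_2$, both of
rank $r$. The matroids are represented over a field $\bF$, the first by the columns of an
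$r\times|T_1|$ matrix $Q_1$ and the second by the rows of a $|T_2|\times r$ matrix $Q_2$.
For $M\subseteq E$, let $\partial_iM$ be the set of vertices of $T_i$ covered by $M$.

A \emph{linkage} is the edge set $P$ of a family of vertex-disjoint paths from $T_1$ to $T_2$, with
all interior vertices in $S$, such that $\partial_iP$ is a base of $\mat_i$ for $i=1,2$.
Let $S_P$ be the set of vertices of $S$ that $P$ does not cover.
A \emph{basic path-matching} (bpm) is the union of a linkage $P$ and a perfect matching of the
subgraph induced by $S_P$.

\subsection{Contracted Instances}
\label{sec:contracted}

Harvey states his characterization for contracted instances, so we recall them.
They play no part in our algorithm.

Let $M\subseteq E$ be a union of vertex-disjoint paths with interior vertices in $S$, none having
both ends in the same $T_i$. Assume that $J_i=\partial_iM$ is independent in $\mat_i$, and put
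$\bar J_i=T_i\setminus J_i$. Let $C_i$ consist of the ends in $S$ of those paths whose other end is
in $T_i$, and let $S'$ consist of the vertices of $S$ not covered by $M$.
The \emph{contraction} $G(M)$ has the vertex classes $T_1'=\bar J_1\cup C_1$,
$T_2'=\bar J_2\cup C_2$ and $S'$. It keeps all edges of $G$ among these vertices except those inside
$T_1'$ or inside $T_2'$. Its $i$th matroid is the direct sum of $\mat_i/J_i$ and the free matroid on
$C_i$. The two matroids have equal rank, because $|J_i|-|C_i|$ is the number of $T_1$--$T_2$ paths
in $M$.

\subsection{Algebraic Structure}

Let $X$ be the Tutte matrix of $(V,E)$ and let $d=r+|S|$.
With $V$ split into the blocks $T_1,T_2,S$, define
\[
L=\begin{pmatrix}Q_1&0&0\\0&0&I\end{pmatrix},\qquad
R=\begin{pmatrix}0&0\\Q_2&0\\0&I\end{pmatrix}.
\]
The matrix of the instance is the $d\times d$ matrix
\begin{equation}
\label{eq:W}
W=LXR=\begin{pmatrix}Q_1&0\\0&I\end{pmatrix}
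X[T_1\cup S,\,T_2\cup S]
\begin{pmatrix}Q_2&0\\0&I\end{pmatrix}.
\end{equation}

\begin{theorem}
\label{thm:W}
The matrix $W$ is non-singular iff $G$ has a bpm.
\end{theorem}
\begin{proof}
The non-zero $d\times d$ minors of $L$ are those on the columns $A\cup S$ with $A$ a base of
$\mat_1$, and similarly for $R$. So the Cauchy--Binet formula gives
\[
\det W=\sum_{A,B}\pm\det Q_1[*,A]\cdot\det Q_2[B,*]\cdot\det X[A\cup S,\,B\cup S],
\]
where $A$ and $B$ range over the bases of $\mat_1$ and $\mat_2$.
A non-zero term of the last determinant comes from a bijection $\sigma:A\cup S\to B\cup S$ that maps
each vertex to a neighbor. The arcs $v\to\sigma(v)$ form a linkage $P$ from $A$ to $B$, together
with cycles that permute $S_P$. Collecting the terms with the same $P$, we obtain
\[
\det W=\sum_{\text{linkages }P}c_P\cdot\Big(\prod_{e\in P}x_e\Big)\cdot\det X[S_P,S_P],
\]
where $c_P=\pm\det Q_1[*,\partial_1P]\cdot\det Q_2[\partial_2P,*]\neq0$.
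No two summands share a monomial. Indeed, the edges occurring in any monomial of the summand for $P$
form a graph whose components meeting $T_1$ are exactly the paths of $P$.
Hence $\det W\neq0$ iff $\det X[S_P,S_P]\neq0$ for some linkage $P$.
By Fact~\ref{fact:tutte}, this says that $G$ has a bpm.
\end{proof}

Harvey's matrix is a bordered form of $W$. Let $M$ be as in Section~\ref{sec:contracted}, and let
$D_i$ be a diagonal matrix of new indeterminates indexed by $\bar J_i$. His matrix is
\[
Z(M)=\begin{pmatrix}
0&Q_1[*,J_1]&Q_1[*,\bar J_1]&0&0\\
Q_2[J_2,*]&0&0&0&0\\
Q_2[\bar J_2,*]&0&0&D_2&0\\
0&0&D_1&X[\bar J_1,\bar J_2]&X[\bar J_1,C_2\cup S']\\
0&0&0&X[C_1\cup S',\bar J_2]&X[C_1\cup S',C_2\cup S']
\end{pmatrix}.
\]

\begin{corollary}[{Harvey \cite[Theorem 3]{H06}}]
\label{cor:Z}
The matrix $Z(M)$ is non-singular exactly when $G(M)$ has a bpm.
\end{corollary}
\begin{proof}
Since $J_1$ is independent, operations on the first $r$ rows turn the columns $J_1$ into distinct
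unit vectors. Delete these columns and the rows containing their ones.
What is left of $Q_1$ is a representation $Q_1'$ of $\mat_1/J_1$.
Treat $Q_2$ symmetrically to obtain $Q_2'$.
Now pivot on the blocks $D_1$ and $D_2$, and delete their rows and columns.
None of these steps affects non-singularity, and they leave
\[
\begin{pmatrix}-Q_1'D_1^{-1}&0\\0&I\end{pmatrix}
X[T_1'\cup S',\,T_2'\cup S']
\begin{pmatrix}-D_2^{-1}Q_2'&0\\0&I\end{pmatrix},
\]
where the identity blocks are indexed by $C_1\cup S'$ and $C_2\cup S'$.
Rescaling vectors does not change the matroid that they represent, and the identity on $C_i$
represents the free matroid. So this is the matrix \eqref{eq:W} of the instance $G(M)$, over the
field obtained from $\bF$ by adjoining the entries of $D_1$ and $D_2$.
Apply Theorem~\ref{thm:W}.
\end{proof}

In \cite{H06} this is also rephrased as a test of whether $M$ lies in a bpm of $G$.
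That reading needs care, since $G(M)$ treats an isolated edge of $M$ inside $S$ as a matching edge.
If $G$ is the path $t_1,a,b,t_2$ with $S=\{a,b\}$ and $r=1$, then $M=\{ab\}$ lies in a bpm but
$G(M)$ has none. An algorithm that only deletes edges never has to decide which role an edge plays.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic Path-Matching Algorithm}

Note that $d\le n$. We assume that $d\ge1$ and $E\neq\emptyset$, the other cases being trivial.
For $D\subseteq E$, let $X_D$ be the matrix that agrees with $X$ at the entries belonging to edges
of $D$ and is zero elsewhere. Deleting $D$ from $G$ changes $W$ into $W-LX_DR$.
Call $D$ \emph{removable} if this matrix is non-singular.

If $W$ is singular, we report that there is no bpm. Otherwise we apply the \emph{greedy rule}:
start with $D=\emptyset$, take the edges in a fixed order, and add $e$ to $D$ whenever $D+e$ is
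removable. At the end $E\setminus D$ contains a bpm $M$, by Theorem~\ref{thm:W}.
Every edge outside $M$ was added to $D$ when its turn came, because $M$ survived its deletion.
So $E\setminus D=M$.

We run the greedy rule after substituting random values for the $x_e$.
Fix a positive integer $c$ and draw the values from a set $\Omega\subseteq\bF$ of size $n^{c+3}$.
If $\bF$ is too small, we first pass to an extension of degree $O(\log n)$, constructed as in
\cite{Rabin}. This preserves the matroids and slows the arithmetic by a polylogarithmic factor.
The run with indeterminates examines at most $|E|+1\le n^2$ determinants.
These are polynomials of degree at most $n$ that do not depend on the random values.
By Fact~\ref{fact:sz}, with probability at least $1-n^{-c}$ all the non-zero ones stay non-zero.
In that event the numerical run makes the same decisions, one after another.

From now on $X$ and $W$ are numerical, and it remains to carry out the greedy rule quickly.
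A \emph{system} of order $k$ on a vertex set $U$ is any triple $(W,L,R)$ in which $W$ is a
non-singular $k\times k$ matrix, $L$ is $k\times|U|$ and $R$ is $|U|\times k$.
As before, a set $D$ of edges within $U$ is \emph{removable} for the system if $W-LX_DR$ is
non-singular, where $X_D$ is restricted to the rows and columns in $U$.
We start with a system of order $d$ on $V$.

\begin{lemma}[Shrinking Lemma]
\label{lem:shrink}
Given a system of order $k$ on $U$, one can compute in $O(k^\omega)$ time a system
$\Shrink(W,L,R)$ on $U$ that has order at most $|U|$ and the same removable sets.
\end{lemma}
\begin{proof}
If $k\le|U|$, there is nothing to do. Otherwise, as $L$ has only $|U|$ columns, we can find a
non-singular $P$ with
\[
PL=\begin{pmatrix}L_1\\0\end{pmatrix},\qquad PW=\begin{pmatrix}W_1\\W_2\end{pmatrix},
\]
where $L_1$ and $W_1$ have $|U|$ rows. The equations $(W-LX_DR)z=0$ are then equivalent to
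\[
(W_1-L_1X_DR)\,z=0\qquad\text{and}\qquad W_2\,z=0.
\]
The second group does not involve $D$. The rows of $W_2$ are independent, so its solutions are the
vectors $z=Ky$, for a $k\times|U|$ matrix $K$ with independent columns.
Thus $W-LX_DR$ has a non-zero null vector iff the square matrix $W_1K-L_1X_DRK$ has one.
Taking $D=\emptyset$ shows that $W_1K$ is non-singular, so we may return $(W_1K,\,L_1,\,RK)$.
Fact~\ref{fact:gauss} gives the time bound.
\end{proof}

Number the vertices $0,\dots,n-1$ in any way. For $h$ a power of two, give the edge $\{i,j\}$ with
$i<j$ the label $(\lfloor i/h\rfloor,\lfloor j/h\rfloor)$.
An \emph{$h$-tile} is a non-empty set consisting of all edges with a given label.
It has at most $h^2$ edges and covers at most $2h$ vertices.
A $1$-tile is a single edge, and for $h\ge2$ an $h$-tile is the union of at most four $(h/2)$-tiles.

In the following procedure, $F$ is a union of $h$-tiles and $(W,L,R)$ is a system on a vertex set
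containing all ends of $F$. Each call has its own copy of $W$.

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{$\Scan\big(F,\,h,\,(W,L,R)\big)$}\\[2pt]
1 & $D\gets\emptyset$\\
2 & for each $h$-tile $F'\subseteq F$, with $U$ the set of vertices it covers:\\
3 & \qquad if $h=1$: \ $D'\gets F'$ if $W-LX_{F'}R$ is non-singular, and $D'\gets\emptyset$ if not\\
4 & \qquad if $h>1$: \ $D'\gets\Scan\big(F',\,h/2,\,\Shrink(W,\,L[*,U],\,R[U,*])\big)$\\
5 & \qquad $D\gets D\cup D'$ \ and \ $W\gets W-LX_{D'}R$\\
6 & return $D$
\end{tabular}
\end{center}

Line 2 takes the tiles in lexicographic order of their labels.
So the order in which the edges reach line 3 does not depend on the random values, and we use this
order for the greedy rule.

\begin{lemma}
\label{lem:scan}
The procedure $\Scan$ returns the set that the greedy rule selects from $F$ for the given system.
If that system has order at most $4h$, then each iteration of the loop takes $O(h^\omega)$ time,
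including its recursive call.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $W_0$ be the initial value of $W$.
Suppose that, at the start of an iteration, $D$ is the set that the greedy rule has selected so far.
Then $D$ is removable, so the current matrix $W=W_0-LX_DR$ is non-singular.
For every $B\subseteq F'$ we have
\[
W_0-LX_{D\cup B}R\;=\;W-L[*,U]\,X_B\,R[U,*].
\]
So $D\cup B$ is removable for the given system iff $B$ is removable for $(W,L[*,U],R[U,*])$.
For $h=1$, line 3 is therefore the next step of the greedy rule.
For $h>1$, Lemma~\ref{lem:shrink} and the inductive hypothesis show that line 4 performs the steps
of the greedy rule on $F'$. This proves the first claim.

Let $t(h)$ be the worst-case time of an iteration when the order is at most $4h$.
The products in lines 3 and 5 need only $L[*,U]$ and $R[U,*]$, and $|U|\le2h$.
So all matrices involved have $O(h)$ rows and columns.
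Splitting $F'$ into $(h/2)$-tiles takes $O(h^2)$ time.
The recursive call has at most four iterations, and its system has order at most
$|U|\le4\cdot(h/2)$. Hence $t(1)=O(1)$ and
\[
t(h)\le4\,t(h/2)+O(h^\omega).
\]
Since $4<2^\omega$, this gives $t(h)=O(h^\omega)$.
\end{proof}

\begin{theorem}
\label{thm:alg}
There is a randomized algorithm that, with probability at least $1-n^{-c}$, constructs a bpm of $G$
or correctly reports that there is none. If $|\bF|\ge n^{c+3}$, its running time is
$O(bd^\omega+nd)$, where $b$ is the number of $h$-tiles for the power of two $h$ with $d\le h<2d$.
This is $O(n^2d^{\omega-2})$, and hence $O(n^\omega)$.
Over smaller fields the same bounds hold with $\tO$ in place of $O$.
\end{theorem}
\begin{proof}
Write down $L$ and $R$, choose the random values, and radix sort the edges into $h$-tiles.
This takes $O(nd+|E|)$ time, and $|E|\le bh^2$.
Compute $W$ as the sum of $LX_FR$ over the $h$-tiles $F$, in $O(d^\omega)$ time per tile.
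If $W$ is singular, report that there is no bpm.
Otherwise return $E\setminus\Scan(E,h,(W,L,R))$.
By Lemma~\ref{lem:scan} this carries out the greedy rule in $O(bd^\omega)$ time, and we have seen
that the answer is correct with the stated probability.
Finally, $b\le\lceil n/d\rceil^2$ and $d\le n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}

Each problem below reduces to Theorem~\ref{thm:alg} by one standard rank computation.
That computation uses its own random values from $\Omega$. By Fact~\ref{fact:sz}, applied to one
largest non-zero minor, the substitution preserves the rank with high probability.
We keep the same $\Omega$ when we pass to a smaller instance, so the failure probability is
$O(n^{-c})$ in each case.

\subsection{Non-bipartite Matching}

When $T_1=T_2=\emptyset$, a bpm is a perfect matching and $W=X$.
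To find a maximum matching we use the reduction of Rabin and Vazirani \cite{RV}.
Substitute random values in $X$ and find a set $A$ of rows that is a basis of the row space.
Then $X=Y\cdot X[A,*]$ for some $Y$, so $X[*,A]=Y\cdot X[A,A]$.
The left side has rank $|A|$ by skew-symmetry, so $X[A,A]$ is non-singular.
By Fact~\ref{fact:tutte}, the subgraph induced by $A$ has a perfect matching.
By the same fact, if the substitution preserved the rank then no matching covers more than $|A|$
vertices. Applying Theorem~\ref{thm:alg} to this subgraph gives a maximum matching in
$\tO(n^\omega)$ time.

\subsection{Bipartite Matroid Matchings}
\label{sec:bmm}

Now let $S=\emptyset$, and let the two matroids have possibly different ranks, both at most
$r\le n$. We seek a largest \emph{independent matching}, meaning a matching $M$ for which each
$\partial_iM$ is independent. The matrix $W=Q_1X[T_1,T_2]Q_2$ may now be rectangular.

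A matching $M$ with $k$ edges is independent iff $Q_1[I,\partial_1M]$ and $Q_2[\partial_2M,J]$ are
non-singular for some $k$-sets $I$ and $J$. This says that $M$ is a bpm of the instance $G_{I,J}$
whose matroids are represented by $Q_1[I,*]$ and $Q_2[*,J]$.
The matrix of that instance is $W[I,J]$.
So, by Theorem~\ref{thm:W}, the largest size of an independent matching is $\rank W$.

We evaluate $W$ at random values by summing over the $h$-tiles, where $r\le h<2r$.
There are $O(n^2/r^2)$ tiles and each costs $\tO(r^\omega)$ time.
We then find a largest non-singular submatrix $W[I,J]$, of order $k\le r$, and apply
Theorem~\ref{thm:alg} to $G_{I,J}$, for which $d=k$. The total time is $\tO(n^2r^{\omega-2})$.

\subsection{Matroid Intersection}

Consider two matroids of rank at most $r\le n$ on the elements $0,\dots,n-1$.
Represent element $i$ by an edge from a vertex $2i\in T_1$ to a vertex $2i+1\in T_2$.
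The common independent sets are then the independent matchings.

With this numbering there are at most $\lceil2n/h\rceil$ $h$-tiles, for every power of two $h$.
So the algorithm of Section~\ref{sec:bmm}, unchanged, evaluates $W$ in $\tO((n/r)\cdot r^\omega)$
time and solves $G_{I,J}$ in $\tO((n/k)\cdot k^\omega+nk)$ time.
It finds a maximum common independent set in $\tO(nr^{\omega-1})$ time.
Over a sufficiently large field there are no logarithmic factors, and naive matrix multiplication
then gives the bound $O(nr^2)$ of \cite{H06}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
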